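# Induced quotients of the homology of the Torelli group and symplectic splittings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the first infinitely generated homology group of the Torelli group of a closed surface of genus $g\ge 2$. We prove that if it maps nontrivially to a module induced from a subgroup $Q\le \mathrm{Sp}(2g,\mathbb Z)$, then the identity component of the Zariski closure of $Q$ is the product of symplectic groups attached to an orthogonal splitting of the integral homology of the surface. The same holds in every degree for transgressive maps. This rules out a large class of possible obstructions to finite generation in the range where Bestvina's question is open.

## 1. Introduction

Fix $g\ge 2$, let $S_g$ be a closed oriented surface of genus $g$, and give $H=H_1(S_g;\mathbb Z)$ its intersection form $\langle\cdot,\cdot\rangle$. Write $\Gamma=\mathrm{Sp}(2g,\mathbb Z)$. The *Torelli group* $\mathcal I_g$ is defined by the exact sequence
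$$1\to \mathcal I_g\to \mathrm{Mod}(S_g)\to\Gamma\to 1 ,$$
which makes each $H_k(\mathcal I_g)=H_k(\mathcal I_g;\mathbb Z)$ a $\Gamma$-module. Our starting point is the integral case of a question of Bestvina (see [Mi, Question 2]).

**Question 1.** *For which $k$ and $g$ is $H_k(\mathcal I_g)$ finitely generated?*

Let $n(g)$ be the least degree in which finite generation fails. The results recalled below give $g-1\le n(g)\le 2g-3$.

*Obstructions to finite generation.* For a subgroup $Q\le\Gamma$ and a $\mathbb ZQ$-module $A$, the induced module is
$$\mathrm{Ind}_Q^\Gamma A=\bigoplus_{\gamma Q\in\Gamma/Q}\gamma A.$$
If $Q$ has infinite index, then any nonzero $\Gamma$-map $H_k(\mathcal I_g)\to \mathrm{Ind}_Q^\Gamma A$ shows that $H_k(\mathcal I_g)$ is infinitely generated.

Such maps exist in degree $n(g)$ when $g=2$ and $g=3$. They are given by linking numbers with the components of the locus of products in Siegel space [Me, Ha]. In both cases $Q$ is the stabilizer of a *symplectic splitting*, that is, a decomposition $H=H_1\oplus\dots\oplus H_s$ into nonzero, pairwise orthogonal subgroups. We allow $s=1$.

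Many other subgroups could in principle play this role, among them parabolic subgroups, Hilbert modular groups, unitary groups, and stabilizers of splittings of $H\otimes\mathbb Q$ that do not split $H$. Our main result excludes all of these. For $v\in H$, let $t_v(w)=w+\langle v,w\rangle v$.

**Theorem 1.** *Let $g\ge2$ and $k\le n(g)$. Let $Q\le \Gamma$ be a subgroup and $A$ a $\mathbb ZQ$-module. Suppose that there is a nonzero $\Gamma$-map $\psi:H_k(\mathcal I_g)\to\mathrm{Ind}_Q^\Gamma A$. Then the following hold.*

*(a) There is a symplectic splitting $H=H_1\oplus\dots\oplus H_s$ such that the identity component of the Zariski closure of $Q$ is $\mathrm{Sp}(H_1)\times\dots\times \mathrm{Sp}(H_s)$.*

*(b) Every primitive $x\in H$ lies in the span of pairwise orthogonal primitive classes $v_1,\dots,v_r$, repetitions allowed, with $t_{v_1}\cdots t_{v_r}\in Q$.*

No finiteness is assumed of $Q$ or $A$. By (a), either $Q$ is Zariski dense or it permutes the summands of a nontrivial symplectic splitting. Part (b) restricts the Zariski dense case. For instance, it excludes every subgroup without nontrivial unipotent elements.

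The bound on $k$ can be exchanged for a condition on $\psi$. Consider the Lyndon–Hochschild–Serre spectral sequence of the extension above, with coefficients in a $\Gamma$-module $M$. Call $\psi:H_k(\mathcal I_g)\to M$ *transgressive* if it is given by evaluating a class in $E_2^{0,k}=H^k(\mathcal I_g;M)^\Gamma$ on which $d_2,\dots,d_k$ vanish. Every map that comes from a class in $H^k(\mathrm{Mod}(S_g);M)$ is transgressive.

**Theorem 2.** *Let $g\ge 2$ and $k\ge1$. If there is a nonzero transgressive map $H_k(\mathcal I_g)\to \mathrm{Ind}_Q^\Gamma A$, then $Q$ satisfies (a) and (b).*

Theorem 2 has a consequence for Torelli space $\mathcal T_g$, the quotient of Teichmüller space by $\mathcal I_g$.

**Corollary 3.** *Let $Z\subseteq\mathcal T_g$ be an irreducible component of the preimage of a closed irreducible subvariety of $\mathcal M_g$ of codimension $d\ge1$. Let $Q$ be the stabilizer of $Z$ in $\Gamma$. If $Q$ fails (a) or (b), then $Z$ has intersection number zero with every class in $H_{2d}(\mathcal T_g;\mathbb Z)$.*

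*What is not proved.* These results fall short of answering Question 1, and they do not improve the bounds on $n(g)$. We do not exclude quotients indexed by symplectic splittings below degree $2g-3$. An infinitely generated module also need not map to any module induced from a subgroup of infinite index.

*Prior partial answers to Question 1.* Mess [Me] proved that $\mathcal I_2$ is free on a set indexed by the symplectic splittings with two summands. Johnson [Jo] proved that $\mathcal I_g$ is finitely generated for $g\ge3$. Minahan [Mi] proved that $H_2(\mathcal I_g;\mathbb Q)$ is finite dimensional for $g\ge51$, and Minahan–Putman [MP] lowered this to $g\ge5$. Gaifullin then proved that $H_k(\mathcal I_g)$ is finitely generated for $k\le g-2$ [G2] and for $(g,k)=(3,2)$ [G3].

Finite generation fails for $(g,k)=(3,3)$ by Johnson–Millson (see [Me]), for $k=3g-5$ by Bestvina–Bux–Margalit [BBM], and for $2g-3\le k\le 3g-6$ by Gaifullin [G1]. Splittings recur in these results. Gaifullin's independent abelian cycles are indexed by splittings into rank two summands, and Spiridonov [Sp] showed that $H_4(\mathcal I_3)$ is induced from the stabilizer of such a splitting. Church and Farb [CF] pointed out the permutation modules that appear in [Me] and [BBM]. Those works construct families indexed by splittings, and Theorems 1 and 2 go in the converse direction.

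### 1.1. The outline of the proof of Theorem 1

Let $G_x\le\mathrm{Mod}(S_g)$ be the stabilizer of a primitive class $x$. The proof has three steps.

I. After composition with a polynomial in $t_x$, the map $\psi$ comes from a cohomology class of $G_x$.

II. The group $G_x$ contains the Dehn twists about all curves in the complex of cycles for $x$, and this complex is contractible. If one can choose twists along every cell that move away from $Q$, then $\psi=0$.

III. Hence $Q$ or its Zariski closure contains many products of transvections. This determines the Lie algebra of the closure.

The hypothesis $k\le n(g)$ is used only in Step I. For a transgressive map, Step I holds in every degree.

### 1.2. The main technical tool of the paper

Step II rests on Proposition 2.2. A cocycle with values in an induced module has finite support, so it can be summed over all nonnegative powers of commuting mapping classes that move away from $Q$. The sums telescope and together extend the cocycle over an acyclic complex.

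The argument is modeled on the use of Novikov rings and on Bestvina and Brady's study of right-angled Artin groups [BB]. The difference is that the direction of summation does not come from a homomorphism to $\mathbb R$. The use of a polynomial in a transvection to annihilate Torelli homology is taken from Gaifullin [G2, G3].

### 1.3. The outline of the paper

Section 2 proves Proposition 2.2. Section 3 contains the linear algebra for Step III. Section 4 carries out Steps II and III and proves Theorem 2 and Corollary 3. Section 5 proves Theorem 1.

## 2. A vanishing result for induced coefficients

In this section we prove Proposition 2.2. We first fix some terminology.

*Notation.* From now on $M=\mathrm{Ind}_Q^\Gamma A$, and $\mathrm{pr}:M\to A$ is the projection to the summand of the identity coset. The mapping class group acts on $M$ through $\Gamma$, so $\mathcal I_g$ acts trivially. If $\mathcal I_g\le G\le \mathrm{Mod}(S_g)$, then a class $u\in H^k(G;M)$ can be restricted to $\mathcal I_g$ and evaluated on homology. This gives a map
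$$\mathrm{ev}_u:H_k(\mathcal I_g)\to M.$$
We say that a map of this form *extends to $G$*.

*Escaping elements.* Let $\mathbb N=\{0,1,2,\dots\}$. For pairwise commuting $\gamma_1,\dots,\gamma_r\in\Gamma$ and $n\in\mathbb N^r$, write $\gamma^n=\gamma_1^{n_1}\cdots\gamma_r^{n_r}$. We say that $\gamma_1,\dots,\gamma_r$ *escape* $Q$ if $\gamma^n\notin Q$ for all $n\ne0$.

**Lemma 2.1.** *Suppose that $\gamma_1,\dots,\gamma_r$ escape $Q$, and let $m\in M$. Then $\mathrm{pr}(\gamma^nm)=0$ for all but finitely many $n\in\mathbb N^r$.*

*Proof.* By linearity we may assume that $m\in\delta A$ for some $\delta\in\Gamma$. If $\mathrm{pr}(\gamma^nm)\neq0$, then $\gamma^n\delta\in Q$. Suppose this holds for infinitely many $n$. By Dickson's lemma, two distinct such vectors satisfy $n\le n'$ in every coordinate. Then
$$\gamma^{n'-n}=(\gamma^{n'}\delta)(\gamma^n\delta)^{-1}\in Q,$$
a contradiction. ∎

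*Twist systems.* Let $\mathcal I_g\le G\le\mathrm{Mod}(S_g)$. A *twist system in $G$* consists of a poset $X$ with an order-preserving action of $\mathcal I_g$, and a function $T:X\to G$, such that:

- $T(fv)=fT(v)f^{-1}$ for all $f\in\mathcal I_g$ and $v\in X$, and
- $T(v)$ and $T(w)$ commute whenever $v<w$.

Let $\gamma_v\in\Gamma$ be the image of $T(v)$. Note that $\gamma_{fv}=\gamma_v$ for $f\in\mathcal I_g$. The system *escapes $Q$* if $\gamma_{v_0},\dots,\gamma_{v_p}$ escape $Q$ for every chain $v_0<\dots<v_p$.

**Proposition 2.2.** *Let $(X,T)$ be a twist system in $G$ that escapes $Q$. Suppose that $X$ is nonempty and that $\widetilde H_j(X;\mathbb Z)=0$ for $j\le k-1$. Then $\mathrm{pr}\circ\mathrm{ev}_u=0$ for every $u\in H^k(G;M)$.*

*Proof.* We proceed in three steps.

*Step 1: a cocycle representing $u$.* Let $\Lambda$ be the right-angled Artin group generated by the elements of $X$, in which comparable elements commute. The group $\mathcal I_g$ acts on $\Lambda$. The function $T$ and the inclusion of $\mathcal I_g$ define a homomorphism
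$$\widehat G=\Lambda\rtimes\mathcal I_g\longrightarrow G.$$

For $p\ge0$, let $K_p$ be the free $\mathbb Z\Lambda$-module with one generator $e_\sigma$ for each chain $\sigma$ in $X$ with $p$ elements. Thus $K_0=\mathbb Z\Lambda\, e_\emptyset$. For $\sigma=(v_0<\dots<v_{p-1})$, set
$$\partial e_\sigma=\sum_i(-1)^i(1-v_i)\,e_{\sigma\smallsetminus v_i}.$$
The $v_i$ commute, so $\partial^2=0$. The rule $f\cdot(\lambda e_\sigma)=(f\lambda f^{-1})e_{f\sigma}$ makes $K$ a complex of $\widehat G$-modules, augmented over $\mathbb Z$.

Let $F$ be a free resolution of $\mathbb Z$ over $\mathbb Z\mathcal I_g$, and let $\widehat G$ act on $F$ through its projection to $\mathcal I_g$. The diagonal action of $\widehat G$ permutes a $\mathbb Z$-basis of $K\otimes F$ freely. Hence $K\otimes F$ is an augmented complex of free $\mathbb Z\widehat G$-modules. It therefore admits an augmentation-preserving $\widehat G$-chain map to a projective resolution of $\mathbb Z$ over $\mathbb ZG$ [Br, Chapter I]. This does not require $K$ to be exact.

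Pulling back a cocycle for $u$ gives a $\widehat G$-equivariant cocycle
$$\varphi:(K\otimes F)_k\to M.$$
Its restriction to the $\mathcal I_g$-subcomplex $e_\emptyset\otimes F\cong F$ represents $u|_{\mathcal I_g}$.

*Step 2: summing the cocycle.* For each chain $\sigma$, define $R_\sigma:M\to A$ by
$$R_\sigma(m)=\sum_{n\in\mathbb N^\sigma}\mathrm{pr}\Big(\Big(\prod_{v\in\sigma}\gamma_v^{n_v}\Big)m\Big).$$
The sum is finite by Lemma 2.1. We have $R_\emptyset=\mathrm{pr}$, and $R_{f\sigma}=R_\sigma$ for $f\in\mathcal I_g$. For $v\in\sigma$, the sum over $n_v$ telescopes to give
$$R_\sigma\big((1-\gamma_v)m\big)=R_{\sigma\smallsetminus v}(m).\tag{2.1}$$

Let $C_p$ be the free abelian group on the chains with $p$ elements, with $\partial\sigma=\sum_i(-1)^i(\sigma\smallsetminus v_i)$. Then $H_p(C)=\widetilde H_{p-1}(X;\mathbb Z)$. Define $\Phi:(C\otimes F)_k\to A$ by
$$\Phi(\sigma\otimes b)=R_\sigma\big(\varphi(e_\sigma\otimes b)\big).$$
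Since $\mathcal I_g$ acts trivially on $M$, the map $\Phi$ is $\mathcal I_g$-invariant.

We check that $\Phi$ is a cocycle. If $\sigma\otimes b$ has total degree $k+1$, then the cocycle condition for $\varphi$ reads
$$\sum_i(-1)^i(1-\gamma_{v_i})\,\varphi(e_{\sigma\smallsetminus v_i}\otimes b)+(-1)^{|\sigma|}\varphi(e_\sigma\otimes\partial b)=0.$$
Applying $R_\sigma$ and using (2.1), we obtain $\Phi(\partial(\sigma\otimes b))=0$.

*Step 3: conclusion.* We have $H_p(C)=0$ for $p\le k$, and $F$ is a nonnegatively graded complex of free modules. Hence $H_k(C\otimes_{\mathcal I_g}F)=0$. Represent $z\in H_k(\mathcal I_g)$ by a cycle in $\mathbb Z\otimes_{\mathcal I_g}F_k=C_0\otimes_{\mathcal I_g}F_k$. This cycle bounds in $C\otimes_{\mathcal I_g}F$, so $\Phi$ vanishes on it. The value of $\Phi$ on it is $\mathrm{pr}(\mathrm{ev}_u(z))$. ∎

## 3. Transvections in subalgebras of the symplectic Lie algebra

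This section proves Lemma 3.1, a version of a classical lemma on Lefschetz pencils [De, §5] with the irreducibility hypothesis removed.

*Notation.* Let $V=H\otimes\mathbb Q$. For $v,w\in V$, define $N_v,N_{v,w}\in\mathfrak{sp}(V)$ by
$$N_v(y)=\langle v,y\rangle v,\qquad N_{v,w}(y)=\langle v,y\rangle w+\langle w,y\rangle v.$$
Then $t_v=1+N_v$ and $N_{v+w}=N_v+N_{v,w}+N_w$. For $Y\in\mathfrak{sp}(V)$ we have
$$[Y,N_v]=N_{Yv,v},\qquad [Y,N_{v,w}]=N_{Yv,w}+N_{v,Yw}.\tag{3.1}$$
If $U\subseteq V$ is nondegenerate, then the $N_v$ with $v\in U$ span $\mathfrak{sp}(U)$.

**Lemma 3.1.** *Let $\mathfrak q\subseteq\mathfrak{sp}(V)$ be a Lie subalgebra, and let $\Delta=\{v\in V:N_v\in\mathfrak q\}$. Suppose that $\Delta\cap H$ generates $H$. Then there is a symplectic splitting $H=H_1\oplus\dots\oplus H_s$ with $\mathfrak q=\bigoplus_i\mathfrak{sp}(H_i\otimes\mathbb Q)$.*

*Proof.* We first construct the splitting and then identify $\mathfrak q$.

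*The splitting.* Suppose that $U\subseteq\Delta$ is a linear subspace and that $v\in\Delta$ is not orthogonal to $U$. For $u\in U$ we have $[N_v,N_u]=\langle v,u\rangle N_{v,u}$. The vectors $u\in U$ with $\langle v,u\rangle\neq0$ span $U$, so $N_{v,u}\in\mathfrak q$ for all $u\in U$. Hence $U+\mathbb Qv\subseteq\Delta$.

It follows that every maximal subspace $U\subseteq \Delta$ satisfies $\Delta\subseteq U\cup U^\perp$. Since $\Delta$ spans $V$, we get $V=U+U^\perp$, so $U$ is nondegenerate. Any other maximal subspace lies in $U\cup U^\perp$ and therefore in $U^\perp$. Thus the maximal subspaces $U_1,\dots,U_s$ of $\Delta$ are nondegenerate and pairwise orthogonal, and their union is $\Delta$.

Set $H_i=U_i\cap H$. Since $\Delta\cap H$ generates $H$, we have $H=\bigoplus_i H_i$. Moreover $\mathfrak q\supseteq\bigoplus_i\mathfrak{sp}(U_i)$.

*The reverse inclusion.* Let $Y\in\mathfrak q$ and $0\ne v\in U_i$. Let $w$ be the component of $Yv$ in $U_i^\perp$. It suffices to show that $w=0$.

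By (3.1) we have $N_{Yv,v}\in\mathfrak q$. Subtracting an element of $\mathfrak{sp}(U_i)$ gives $N_{v,w}\in\mathfrak q$. Choose $v'\in U_i$ with $\langle v',v\rangle=1$. Then
$$[N_{v'},N_{v,w}]=N_{v',w},\qquad [N_{v',w},N_{v,w}]=2N_w .$$
Hence $N_w\in\mathfrak q$, and so $N_{v+w}\in\mathfrak q$. This means that $v+w\in U_i\cup U_i^\perp$. Since $v\neq0$, we conclude that $w=0$. ∎

## 4. The proof of Theorem 2

We now apply Proposition 2.2 to the complex of cycles. Dehn twists are normalized so that $T_c$ acts on $H$ by $t_{[c]}$.

*The complex of cycles.* Let $x\in H$ be primitive. A *basic cycle* for $x$ is a sum $\sum k_ic_i$ representing $x$, where the $k_i$ are positive and the $c_i$ are disjoint oriented curves with linearly independent classes. The $k_i$ are then integers. Let $X_x$ be the poset, under inclusion, of isotopy classes of nonempty oriented multicurves that are unions of supports of basic cycles for $x$.

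This is the poset of cells of the polyhedral complex of cycles of Bestvina–Bux–Margalit. They prove that this complex is contractible for $g\ge2$ [BBM, Section 2 and Theorem E]. Hence $X_x$ is contractible.

Every curve of every $\mu\in X_x$ has algebraic intersection number zero with $x$, so its Dehn twist lies in $G_x$. Therefore any function $\varepsilon:H\to\mathbb Z$ defines a twist system in $G_x$ by
$$T_\varepsilon(\mu)=\prod_{c\in\mu}T_c^{\,\varepsilon([c])}.$$

**Lemma 4.1.** *Let $\psi:H_k(\mathcal I_g)\to M$ be a $\Gamma$-map and let $x\in H$ be primitive. Suppose that:*

1. *$P(t_x)\circ\psi$ extends to $G_x$ for some integer polynomial $P$ with $P(0)=1$,*
2. *no positive power of $t_x$ lies in $Q$, and*
3. *$(X_x,T_\varepsilon)$ escapes $Q$ for some $\varepsilon$.*

*Then $\psi=0$.*

*Proof.* By Proposition 2.2 we have $\mathrm{pr}\circ P(t_x)\circ\psi=0$. Let $p_0=1,p_1,\dots,p_e$ be the coefficients of $P$. Fix $z\in H_k(\mathcal I_g)$ and set $a_i=\mathrm{pr}(t_x^i\psi(z))$. Evaluating the identity on $t_x^iz$ gives
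$$a_i+p_1a_{i+1}+\dots+p_ea_{i+e}=0\qquad(i\ge0).$$
By hypothesis (2) and Lemma 2.1, we have $a_i=0$ for all large $i$. Descending induction gives $a_0=0$.

Thus $\mathrm{pr}\circ\psi=0$. Since $\psi$ is equivariant and $\Gamma$ permutes the summands of $M$ transitively, $\psi=0$. ∎

**Proposition 4.2.** *Let $\psi:H_k(\mathcal I_g)\to M$ be a nonzero $\Gamma$-map that satisfies hypothesis (1) of Lemma 4.1 for every primitive $x$. Then $Q$ satisfies (a) and (b) of Theorem 1.*

*Proof.* We prove the two statements in turn.

*Statement (a).* Let $\mathfrak q\subseteq\mathfrak{sp}(V)$ be the Lie algebra of the Zariski closure of $Q$, and let $\Delta$ be as in Lemma 3.1. If $N^2=0$ and $1+N\in Q$, then $1+jN\in Q$ for all $j\in\mathbb Z$, and hence $N\in\mathfrak q$.

By Lemma 3.1, it suffices to show that $\Delta\cap H$ generates $H$. Suppose it does not, and choose a primitive $x$ outside the subgroup it generates. Then $N_x\notin\mathfrak q$, so hypothesis (2) holds.

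Choose a $\mathbb Q$-linear map $\xi:\mathfrak{sp}(V)\to\mathbb R$ whose kernel is exactly $\mathfrak q$. Let $\varepsilon(v)\in\{-1,0,1\}$ be the sign of $\xi(N_v)$. Each $\mu\in X_x$ supports an integral cycle representing $x$. By the choice of $x$, some curve $c\in\mu$ therefore has $[c]\notin\Delta$. Hence the element $N_\mu=\sum_{c\in\mu}\varepsilon([c])N_{[c]}$ satisfies
$$\xi(N_\mu)=\sum_{c\in\mu}|\xi(N_{[c]})|>0.$$

Let $\mu_0\subset\dots\subset\mu_p$ be a chain and let $0\ne n\in\mathbb N^{p+1}$. All the curves involved belong to $\mu_p$, so $N_{[c]}N_{[c']}=0$ for any two of them. The image of $\prod_iT_\varepsilon(\mu_i)^{n_i}$ in $\Gamma$ is therefore $1+N$, where $N=\sum_i n_iN_{\mu_i}$ and $N^2=0$. Since $\xi(N)>0$, we have $N\notin\mathfrak q$, and so $1+N\notin Q$.

This is hypothesis (3). Lemma 4.1 gives $\psi=0$, a contradiction.

*Statement (b).* Suppose that (b) fails for $x$. Taking all $v_i=x$ shows that hypothesis (2) holds. Let $\varepsilon$ be the constant function $1$. For a chain and a vector $n\ne0$ as above, the image of $\prod_iT_\varepsilon(\mu_i)^{n_i}$ is a product of transvections along pairwise orthogonal primitive classes. These include the classes of all curves of some $\mu_i$, so their span contains $x$. The product therefore does not lie in $Q$. Hypothesis (3) holds, and Lemma 4.1 again gives a contradiction. ∎

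*The spectral sequence for $G_x$.* Let $\Gamma_x=G_x/\mathcal I_g$, which is the stabilizer of $x$ in $\Gamma$. For the rest of the paper we use the spectral sequence
$$E_2^{p,q}=H^p\big(\Gamma_x;H^q(\mathcal I_g;M)\big)\Longrightarrow H^{p+q}(G_x;M).\tag{4.1}$$
The transvection $t_x$ is central in $\Gamma_x$, so $m\mapsto t_xm$ is a $G_x$-endomorphism of $M$. We write $\tau$ for the endomorphisms it induces, in particular on the pages of (4.1).

We will use the standard fact that the action of a central element on a coefficient module induces the identity on group cohomology [Br, Chapter III].

*Proof of Theorem 2.* Let $\psi$ be given by evaluating a class $\alpha$ on which $d_2,\dots,d_k$ vanish, and let $x$ be primitive. By naturality, $\alpha$ survives to $E_{k+1}^{0,k}$ in (4.1). The one remaining differential takes values in a quotient of $H^{k+1}(\Gamma_x;M)$, on which $\tau$ is the identity. Hence $(1-\tau)\alpha$ survives to $E_\infty$, and $(1-t_x)\circ\psi$ extends to $G_x$. Proposition 4.2 completes the proof. ∎

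*Proof of Corollary 3.* Let $M=\mathbb Z[\Gamma/Q]$, and let $Y\subseteq\mathcal T_g$ be the union of the translates of $Z$. This is a closed analytic subset of pure codimension $d$, and the translates are its irreducible components. The Thom isomorphism along the regular locus identifies the equivariant cohomology with supports $H^{2d}_{\Gamma}(\mathcal T_g,\mathcal T_g\smallsetminus Y;M)$ with $H^0(Y^{\mathrm{reg}};M)^\Gamma$.

The function with value $\gamma Q$ on $\gamma Z\cap Y^{\mathrm{reg}}$ is equivariant. It therefore defines a class
$$u\in H^{2d}_\Gamma(\mathcal T_g;M)=H^{2d}(\mathrm{Mod}(S_g);M),\qquad \mathrm{ev}_u(z)=\sum_{\gamma Q}(z\cdot\gamma Z)\,\gamma Q .$$
The map $\mathrm{ev}_u$ is transgressive, so it vanishes by Theorem 2. ∎

## 5. The proof of Theorem 1

It remains to verify hypothesis (1) of Lemma 4.1 when $k\le n(g)$. We need one more lemma. Fix a primitive $x\in H$.

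**Lemma 5.1.** *Let $L$ be a $\Gamma_x$-module and let $P$ be an integer polynomial with $P(t_x)L=0$. Let $W$ be either $\mathrm{Hom}_{\mathbb Z}(L,M)$ or $\mathrm{Ext}^1_{\mathbb Z}(L,M)$, with the diagonal action. Then $P(\tau)$ annihilates $H^p(\Gamma_x;W)$ for all $p$.*

*Proof.* Let $\rho$ be the automorphism of $W$ induced by $t_x:L\to L$. Then $\rho$ and $\tau$ are commuting $\Gamma_x$-automorphisms of $W$, and $P(\rho)=0$. The central element $t_x$ acts on $W$ as $\tau\rho^{-1}$, so $\tau\rho^{-1}$ induces the identity on $H^p(\Gamma_x;W)$. On this group we therefore have $P(\tau)=P(\rho)=0$. ∎

*Proof of Theorem 1.* Let $x$ be primitive. Since $k\le n(g)$, the abelian group $\bigoplus_{q<k}H_q(\mathcal I_g)$ is finitely generated. By the Cayley–Hamilton theorem, $t_x^{-1}$ satisfies a monic integer polynomial on it. Hence there is an integer polynomial $P$ with $P(0)=1$ such that $P(t_x)$ annihilates $H_q(\mathcal I_g)$ for all $q<k$.

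The universal coefficient theorem gives exact sequences of $\Gamma_x$-modules
$$0\to\mathrm{Ext}^1_{\mathbb Z}(H_{q-1}(\mathcal I_g),M)\to H^q(\mathcal I_g;M)\to\mathrm{Hom}_{\mathbb Z}(H_q(\mathcal I_g),M)\to0 .$$
Lemma 5.1 now has two consequences.

- For $q<k$, the endomorphism $P(\tau)^2$ annihilates $E_2^{p,q}$ in (4.1), and hence every $E_r^{p,q}$ with $r\ge2$.
- The obstruction to lifting $\psi$ to an invariant class in $H^k(\mathcal I_g;M)$ lies in $H^1(\Gamma_x;\mathrm{Ext}^1_{\mathbb Z}(H_{k-1}(\mathcal I_g),M))$, which $P(\tau)$ annihilates. Hence $P(t_x)\circ\psi$ is given by evaluating some $\alpha\in E_2^{0,k}$.

The differentials leaving position $(0,k)$ are $d_2,\dots,d_{k+1}$. Each takes values in a row $q<k$ and commutes with $\tau$. Applying $P(\tau)^2$ once for each of them, we see that $P(\tau)^{2k}\alpha$ survives to $E_\infty$.

Thus $P(t_x)^{2k+1}\circ\psi$ extends to $G_x$, and $P^{2k+1}$ has constant term $1$. Since $x$ was arbitrary, Proposition 4.2 gives (a) and (b). ∎

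## References

[BB] M. Bestvina and N. Brady, *Morse theory and finiteness properties of groups*, Invent. Math. 129 (1997).

[BBM] M. Bestvina, K.-U. Bux and D. Margalit, *The dimension of the Torelli group*, J. Amer. Math. Soc. 23 (2010); arXiv:0709.0287.

[Br] K. S. Brown, *Cohomology of Groups*, Graduate Texts in Mathematics 87, Springer, 1982.

[CF] T. Church and B. Farb, *Parametrized Abel–Jacobi maps and abelian cycles in the Torelli group*, arXiv:1001.1114.

[De] P. Deligne, *La conjecture de Weil. I*, Publ. Math. IHÉS 43 (1974).

[G1] A. A. Gaifullin, *On infinitely generated homology of Torelli groups*, arXiv:1803.09311.

[G2] A. A. Gaifullin, *Finite generation, algebraicity, and representation stability for homology of Torelli groups*, arXiv:2606.13517.

[G3] A. A. Gaifullin, *Finite generation of the second homology group of the genus three Torelli group*, arXiv:2611.20353.

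[Ha] R. Hain, *The rational cohomology ring of the moduli space of abelian 3-folds*, Math. Res. Lett. 9 (2002).

[Jo] D. Johnson, *The structure of the Torelli group I*, Ann. of Math. 118 (1983).

[Me] G. Mess, *The Torelli groups for genus 2 and 3 surfaces*, Topology 31 (1992).

[Mi] D. Minahan, *The second rational homology of the Torelli group is finitely generated*, arXiv:2307.07082.

[MP] D. Minahan and A. Putman, *The second rational homology of the Torelli group*, arXiv:2504.00211.

[Sp] I. A. Spiridonov, *The top homology group of the genus 3 Torelli group*, arXiv:2208.10326.
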